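\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}

\begin{document}
\title{Local-global compatibility and monodromy in weakly regular weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
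\maketitle

\begin{abstract}
Let $L$ be a CM field and let $\Pi$ be a conjugate self-dual cuspidal automorphic representation of $GL_n(\A_L)$ which is weakly regular and odd, but not necessarily cohomological. We prove that its $l$-adic Galois representation satisfies local-global compatibility, including the monodromy operator, at every place $y\nmid l$ where no two Frobenius eigenvalues of $\Pi_y$ differ by a root of unity. The prime $l$ is arbitrary, and we assume neither irreducibility nor the existence of a square-integrable component. For $n\le 3$ we obtain compatibility at all places $y\nmid l$. The proof patches the coherent cohomology of an automorphic induction of $\Pi$ of large degree and uses a self-twist to constrain the relations in the patched Hecke algebra.
\end{abstract}

\section{Introduction}

Our purpose is to extend Caraiani's local-global compatibility theorem \cite[Theorem 1.1]{Ca} to automorphic representations which are not cohomological.

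Let $L$ be an imaginary CM field with complex conjugation $c$, and let $\Pi$ be a cuspidal automorphic representation of $GL_n(\A_L)$ with $\Pi^\vee\simeq\Pi\circ c$. Following \cite{FP}, we call $\Pi$ \emph{weakly regular} if its parameter at each infinite place is $\bigoplus_i(z/\bar z)^{\lambda_i}$, where $\lambda_i\in\frac{n-1}2+\Z$ and no exponent occurs more than twice. We call it \emph{odd} if $L(s,\Pi,\mathrm{As}^{(-1)^{n-1}})$ has a pole at $s=1$. The cohomological representations are those with distinct exponents, and they are automatically odd.

Write $\mathcal L(\Pi_y)=\mathrm{rec}(\Pi_y\otimes|\det|^{(1-n)/2})$, and let $\beta_1,\dots,\beta_n$ be the eigenvalues of a Frobenius lift on it. We call $\Pi_y$ \emph{separated} if $\beta_i/\beta_j$ is not a root of unity for $i\ne j$.

\begin{thm}\label{main}
Let $l$ be any prime and let $\iota:\bar\Q_l\simeq\mathbb C$. Let $\Pi$ be a conjugate self-dual cuspidal automorphic representation of $GL_n(\A_L)$ which is weakly regular and odd. Let
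\[R_l(\Pi):G_L\to GL_n(\bar\Q_l)\]
be the associated semisimple Galois representation. If $y\nmid l$ is a finite place and $\Pi_y$ is separated, then
\[WD(R_l(\Pi)|_{G_{L_y}})\simeq\iota^{-1}\mathcal L(\Pi_y).\]
\end{thm}

Frobenius is automatically semisimple here. The hypothesis allows every Jordan type of monodromy operator: it holds for $\mathrm{St}_{n_1}(\chi_1)\times\dots\times\mathrm{St}_{n_r}(\chi_r)$ with the $\chi_i$ in general position. In low rank it can be dropped.

\begin{cor}\label{low}
If $n\le3$, then $WD(R_l(\Pi)|_{G_{L_y}})^{F\text{-}ss}\simeq\iota^{-1}\mathcal L(\Pi_y)$ for every finite $y\nmid l$.
\end{cor}

For cohomological $\Pi$, the monodromy operator was determined by Taylor and Yoshida \cite{TY} in the presence of a square-integrable component, by Shin \cite{Shin} in most weights, and by Caraiani \cite{Ca} in general. These proofs find $R_l(\Pi)$ or its tensor square in \'etale cohomology. In weakly regular weight, $R_l(\Pi)$ is constructed only as an $l$-adic limit \cite{PS,GK,FP,BP}, and monodromy can degenerate in a limit. The closest earlier result is that of Newton \cite{Ne}, who treats Hilbert modular forms of partial weight one under hypotheses on $l$ and on the Galois representation. The same difficulty arises for cohomological representations without self-duality; see \cite{AN,Mat}.

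One expects the conclusion of Corollary \ref{low} for all $n$. We do not prove this, and Remark \ref{limit} explains where separatedness is needed. Like the construction of $R_l(\Pi)$ itself, our proof uses \cite{Mok,MW}, and so inherits their dependence on the twisted weighted fundamental lemma.

We outline the argument. After a base change, we replace $\Pi$ by an automorphic induction $\Pi^1$ of rank $2mn$, with $m$ large. It has a quadratic self-twist, and each of its Frobenius eigenvalues $\pm\beta_i$ at the chosen place has multiplicity $m$. In a deformation, Frobenius therefore gives $m\times m$ matrices $t_{\pm\beta_i}$.

Patching coherent cohomology gives a Hecke algebra with only $O(m)$ relations, all invariant under the self-twist. If $\beta$ and $\beta'$ are adjacent eigenvalues in a Steinberg block, then $\tr t_\beta^2=\tr t_{\beta'}^2$ in this algebra. That relation is not invariant, and it follows that
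\[\tr t_\beta^2-\tr t_{\beta'}^2-\tr t_{-\beta}^2+\tr t_{-\beta'}^2\]
vanishes on the whole Zariski tangent space. Now suppose that the Galois monodromy operator does not join $\beta$ to $\beta'$. A dimension count then shows that the tangent space fills the space of these matrices up to codimension $O(m)$. This is impossible for a quadratic form of rank $4m^2$.

The dimension count needs two inputs. Section 3 chooses the inducing character so that the adjoint Selmer group is small, which replaces irreducibility. Section 5 proves that the patched Hecke algebra is ordinary for a suitable parabolic subgroup.

We use the patching method of Calegari--Geraghty \cite{CG}, localized at a point as in Pan \cite{Pan} and Newton--Thorne \cite{NT}. Tensoring with an induced representation is a device of Harris, applied to monodromy in a different way in \cite{Mat}. Shrinking Selmer groups by twisting is in the spirit of Mazur--Rubin \cite{MR}. Section 5 is a patched version of the interpolation argument of Boxer--Pilloni \cite[\S6.11]{BP}.

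\section{An auxiliary automorphic representation}

\subsection{Reductions}

We suppress $\iota$. The coefficient field $E/\Q_l$, with ring of integers $\cO$, is finite and is enlarged when necessary. The cyclotomic character is $\epsilon$, with Sen weight $-1$.

By \cite[\S9]{FP} and \cite[\S6.11]{BP}, $R_l(\Pi)$ satisfies compatibility at unramified places not above $l$ and has Sen weights $\frac{n-1}2-\lambda_i$. The construction by congruences also gives compatibility up to semisimplification at every $y\nmid l$; see Remark \ref{ss}. We shall often use the Jacquet--Shalika bound \cite{JS}: a ratio of two Satake parameters of $\Pi$ at $u$ has absolute value less than $q_u$.

A Frobenius semisimple Weil--Deligne representation $V$ is \emph{generic} if $\Hom(V,V(1))=0$. There is just one generic $V$ with a given semisimplification, and $\mathcal L(\Pi_y)$ is generic. Hence it suffices to prove that the Galois side is generic after a base change.

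\begin{lem}\label{reduce}
We may replace $(L,\Pi,y)$ by $(F,\pi,v)$ with the following properties.
\begin{enumerate}
\item $F/F^+$ is unramified at all finite places. There is a finite set $S_0$ of places of $F^+$, split in $F$ and containing $v$ and the places above $l$, such that $\pi$ is unramified outside $S_0$ and has Iwahori fixed vectors at $S_0$.
\item $F$ has an unramified unitary Hecke character $\mu$ whose restriction to $\A_{F^+}^\times$ is the $n$th power of the quadratic character of $F/F^+$.
\item $F$ has an imaginary CM subfield $F'$ such that $v$ lies over a place ramified in $F'/F'^+$, while the other members of $S_0$ lie over split places.
\item There is a totally real quadratic extension $D/F'^+$ such that $DF/F$ is unramified outside $S_0$, inert at $v$, split above $l$, and ramified at some place where $\pi$ is unramified.
\end{enumerate}
\end{lem}

We use the same letter for a split place of $F^+$ and a chosen place of $F$ above it.

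\begin{proof}
A soluble totally real base change gives (2), removes the ramification of $F/F^+$, and produces Iwahori fixed vectors. Choose $D$ by weak approximation. Next adjoin an imaginary quadratic field in which all the primes under consideration split. This gives (1) and (4). Finally, choose a CM quadratic extension $F'$ of the current $F^+$, ramified at $v$ and split at the other places of $S_0$, and replace $F$ by $FF'$.

Cuspidality is preserved if each cyclic step is made to ramify at an auxiliary good prime. Oddness is preserved because the Asai $L$-function of a cyclic base change is a product of twisted Asai $L$-functions, none of which vanishes at $1$ by Shahidi's theorem.
\end{proof}

\subsection{Automorphic induction}

Let $m$ be a large power of $l$. \emph{The constants in $O(m)$ depend only on the data of Lemma \ref{reduce}.} Choose a totally real cyclic field $K_0$ of degree $m$ and prime conductor $q_0$, such that the primes below $S_0$ split in $K_0$ and $q_0$ splits completely in $F$. For this, take $q_0$ split in $F(\zeta_{2m})$ and in the fields generated by $m$th roots of those primes. Put
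\[K=FDK_0,\qquad\Gamma=\Gal(K/F)\simeq\Z/2\times\Z/m,\qquad N=2mn.\]
Let $\eta$ be the character of $DF/F$, and let $\rho$ be the twist of $R_l(\pi)$ by the algebraic character $\mu|\cdot|^{(n-N)/2}$. The group $\Gamma$ is generated by inertia groups at places where $\pi$, $\rho$ and $\epsilon$ are unramified. In particular $\pi_K$ is cuspidal.

\begin{lem}\label{chi}
There is a unitary algebraic Hecke character $\chi$ of $K$, trivial on $\A_{K^+}^\times$, such that:
\begin{enumerate}
\item $\chi$ is trivial above $v$, and unramified above $S_0$ and above the places of $F^+$ inert in $F$.
\item The infinity types of the $\chi^g$, $g\in\Gamma$, are linearly independent. For $u\in S_0\setminus\{v\}$ with $u\nmid l$, no three places above $u$ give the same value of $\chi$.
\item For $w\mid l$, the places $w_1,\dots,w_{2m}$ above $w$ can be ordered so that, at each embedding, every Sen weight of $\rho\otimes\chi_{w_{i+1}}$ exceeds every Sen weight of $\rho\otimes\chi_{w_i}$ by at least $2$.
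\end{enumerate}
We can moreover take $\chi$ everywhere unramified, with residually trivial $l$-adic realization.
\end{lem}

\begin{proof}
We construct a character of $F'DK_0$ and compose it with the norm. Every infinity type $\prod(z/\bar z)^{a_\tau}$ has a multiple belonging to an unramified character trivial on the totally real id\`eles. The square of such a character is trivial above $v$, because those places ramify in the CM extension.

At a split place, the valuation of the value of the character at its residue characteristic is a nonzero multiple of the sum of the $a_\tau$ inducing that place. So (2) holds off a proper Zariski closed set of infinity types. Condition (3) holds for large multiples of the types in a nonempty open cone. Choose a type satisfying both conditions and raise the character to a sufficiently divisible power.
\end{proof}

In Section 3 we multiply $\chi$ by a character of finite order, preserving (1)--(3). The rest of this section uses only those three properties. Put
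\[\Pi^1=\Ind_K^F(\pi_K\otimes\mu\chi),\qquad\sigma=\Ind_{G_K}^{G_F}\chi,\qquad R=R_l(\Pi^1)=\rho\otimes\sigma.\]
By (3), $\Pi^1$ is cuspidal and weakly regular. It is conjugate self-dual and satisfies $\Pi^1\otimes\eta\simeq\Pi^1$. It is odd, since its Asai $L$-function is that of $\pi_K\otimes\mu\chi$ times Rankin--Selberg and Asai factors which do not vanish at $1$. Let $S\supset S_0$ be a finite set of split places containing those above $q_0$ and those where $\chi$ ramifies.

For $w\mid l$ we have $R|_{G_w}=\bigoplus_i\rho\otimes\chi_{w_i}$. We call the flag of partial sums the \emph{standard flag}, and let $\mathfrak p_w\subset\ad R$ be its stabilizer. At the other places,
\begin{equation}\label{local}
R|_{G_v}=(\rho\oplus\rho\eta)^{\oplus m},\qquad\sum_{u\in S,\ u\ne v,\ u\nmid l}h^2(G_u,\ad R)=O(m).
\end{equation}
Indeed, the terms with $u\notin S_0$ vanish by the Jacquet--Shalika bound. At the remaining places the Frobenius eigenvalues of $R$ have bounded multiplicities, by (2).

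\subsection{The image of Galois}

Let $G^\circ\subset G_{F(\zeta_{l^\infty})}$ be the preimage of the identity component of the Zariski closure of $\rho(G_{F(\zeta_{l^\infty})})$. It is normal in $G_{F^+}$. Let $\mathfrak m\subset\ad R$ be the semisimple algebra spanned by $R(G^\circ)$, and let $\mathfrak u$ be its orthogonal complement for the trace form. Let $\mathbb S\subset GL(\sigma)$ be the diagonal torus of determinant one.

\begin{lem}\label{image}
\begin{enumerate}
\item The Zariski closure of $(\rho,\sigma)(G^\circ)$ contains $1\times\mathbb S$.
\item The regular semisimple elements of $R(G^\circ)$ span $\mathfrak m$.
\item $\mathfrak m$ contains the centralizer of a Frobenius lift at $v$. In particular $H^0(G_v,\mathfrak u)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbf H$ be the connected algebraic monodromy group of $\rho$. Suppose that $\prod_g(\chi^g)^{n_g}$ agrees on an open subgroup with a character of $\mathbf H$. Since $\ker\rho$ surjects onto $\Gamma$, its infinity type is $\Gamma$-invariant, so all the $n_g$ are equal. By Goursat's lemma the closure of $(\rho,\sigma)(G_F)$ contains $1\times\mathbb S$. The torus $\mathbb S$ is generated by its commutators with $\sigma(G^\circ)$, and $G^\circ$ is normal. This proves (1).

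A power of Frobenius at $v$ is regular semisimple and lies in a maximal torus of $\mathbf H$. So the weights of this torus on $\rho$ are distinct. We claim that they remain distinct on the corresponding maximal torus of the closure of $\rho(G^\circ)$. Otherwise, a multiple $a\alpha$ of a difference $\alpha$ of two weights is a character of $\mathbf H$ which, on an open subgroup of $G_F$, factors through the cyclotomic extension. By Sen's theorem it equals $\epsilon^{as}$ on a smaller open subgroup, where $s\in\Z$ is a difference of Sen weights. The Jacquet--Shalika bound gives $s=0$, and hence $\alpha=0$, a contradiction.

Thus the span of $\rho(G^\circ)$ contains the Frobenius eigenprojectors at $v$. By (1), and since inertia groups killed by $\rho\oplus\epsilon$ generate $\Gamma$, we have $1\otimes\End\sigma\subset\mathfrak m$. Together with \eqref{local} this gives (3).

Every component of the closure of $(\rho,\sigma)(G^\circ)$ contains a pair $(x,x')$ with $x^{2m}$ regular. Multiplying the monomial matrix $x'$ by a general element of $\mathbb S$ makes $x\otimes x'$ regular. So the regular elements are dense, which proves (2).
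\end{proof}

\subsection{Coherent cohomology}

Let $G/F^+$ be the quasi-split unitary group in $N$ variables. We use the Shimura varieties of Hodge type attached in \cite{RSZ} to the product of $\mathrm{Res}_{F^+/\Q}G$ with a torus. Weights and Hecke eigenvalues are trivial on the torus, which we suppress. Let $X$ denote a toroidal compactification, $\partial$ its boundary and $d$ its dimension. The level is hyperspecial outside $S$.

The character $\eta$ descends to a quadratic automorphic character $\omega$ of $G$, trivial at infinity. We view $\omega$ as a locally constant function on $X$. Let $\mathrm{Wh}$ be the exact functor of Whittaker coinvariants for $G_S=\prod_{u\in S}GL_N(F_u)$.

\begin{prop}\label{coh}
There are an automorphic vector bundle $\cV_\kappa$ and integers $i_0$ and $l_0=O(m)$ with the following properties.
\begin{enumerate}
\item In the limit over levels at $S$, the generalized $\Pi^1$-eigenspaces in $H^i(X,\cV_\kappa(-\partial))$ and $H^i(X,\cV_\kappa)$ coincide. They are sums of $\binom{l_0}{i_0-i}$ copies of $\Pi^1_S$.
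\item Multiplication by $\omega$ acts on their Whittaker coinvariants by a single sign, independent of $i$.
\end{enumerate}
\end{prop}

\begin{proof}
At each infinite place divide the exponents of $\Pi^1$ into two sets of size $N/2$, neither with repetitions. This determines $\kappa$. Let $l_0$ be the total number of double exponents. The members of the archimedean packet which have cohomology in weight $\kappa$ are the $2^{l_0}$ nondegenerate limits of discrete series obtained by ordering each pair of equal exponents. Each contributes one dimension, and reversing a pair changes the degree by one \cite[\S3]{Ha}. They are the constituents of one representation induced from a discrete series of a Levi subgroup.

By \cite{Mok} and strong multiplicity one, the $\Pi^1$-part of the space of automorphic forms is cuspidal and contains every member of the global packet once. Statement (1) now follows from \cite{Su}, Serre duality, and the injectivity of cuspidal cohomology \cite{Ha}.

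Multiplication by $\omega$ acts on $\pi_\infty\otimes\pi^\infty$ as a sign $e(\pi_\infty)$ times a fixed operator on $\pi^\infty$. We compute the sign using the stabilization of the discrete part of the $\omega$-twisted trace formula \cite[X.8]{MW}, restricted to the Hecke eigenvalues of $\Pi^1$. No proper Levi subgroup contributes.

In an endoscopic datum for $(G,\omega)$, the Galois group permutes the eigenvalues of the semisimple element $s$, after scaling, by $x\mapsto-x$ and $x\mapsto x^{-1}$. Ellipticity forces them to lie in $\{\pm1,\pm\sqrt{-1}\}$. The endoscopic group is therefore a product of two Weil restrictions of unitary groups split by $DF$.

Write $\Pi^1=\Ind_{DF}^F\tau$. Since $\Pi^1$ is cuspidal, the stable multiplicity formula of \cite{Mok} shows that a contributing group has a single factor, with parameter $\tau$ or its Galois conjugate. Conjugate self-duality of $\tau$ identifies this factor as the unitary group of $DF/DF^+$. By Shelstad's character identities \cite{Shel}, $e(\pi_\infty)$ is a constant times $\langle s,\pi_\infty\rangle$. Here $s$ acts by $+1$ and $-1$ on the parameters of $\tau$ at the two places above each infinite place of $F$.

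Those two parameters have disjoint exponents. Hence $s$ lies in the subgroup $\prod O(1)\times\prod SO(2)$ of the centralizer $\prod O(1)\times\prod O(2)$ of the archimedean parameter. On this subgroup the pairing depends only on the inducing discrete series. This proves (2).
\end{proof}

\section{Selmer groups}

We use the following standard consequence of inflation-restriction. Let a compact $l$-adic Lie quotient of a Galois group have reductive Lie algebra, and let $G_1$ be the kernel of the quotient map. Let $W_i$ be absolutely irreducible representations of the quotient, with no invariants under any open subgroup. Let $b_i$ be classes in $H^1(W_i)$ which are linearly independent within each isomorphism class of representations. Then
\begin{equation}\label{span}
\text{the elements }(b_i(x))_i,\ x\in G_1,\text{ span }\textstyle\bigoplus_iW_i.
\end{equation}

\subsection{The choice of twist}

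Put $\psi_g=\chi^g/\chi$, so that $\ad R=\bigoplus_{g\in\Gamma}\Ind_{G_K}^{G_F}(\ad\rho\otimes\psi_g)$. Impose the unramified condition away from $l$, and the condition $H^1(G_w,\mathfrak p_w)$ at $w\mid l$. By Shapiro's lemma this defines a Selmer group $\Sel(W)$ over $K$, and a dual Selmer group $\Sel^\perp(W)$, for each irreducible summand $W$ of $\ad\rho\otimes\psi_g$.

Suppose $g\ne1$. Of each pair of conjugate $l$-adic places, one carries the full condition and the other the zero condition. The local $H^0$ and $H^2$ vanish there by Lemma \ref{chi}(3). The Greenberg--Wiles formula therefore gives $\dim\Sel(W)=\dim\Sel^\perp(W)$.

\begin{prop}\label{twist}
We can choose $\chi$ satisfying (1)--(3) of Lemma \ref{chi} so that the dual Selmer group of $\ad R$ over $F$ has dimension $O(m)$.
\end{prop}

\begin{proof}
Start with $\chi$ unramified and residually trivial. The extension $K/DF$ has $l$-power degree $m$, and the number of ramified places of $DF$ is bounded. Reducing modulo the maximal ideal and filtering the regular representation, we see that each $g$ contributes $O(m)$.

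Suppose that $g^2\ne1$ and that $\dim\Sel(W)\ge2$ for some irreducible summand $W$ of $\ad\rho\otimes\psi_g$. We shall twist $\chi$ so as to lower this dimension without raising any other. At most four elements of $\Gamma$ have $g^2=1$, so iteration proves the proposition.

\emph{Step 1: two Galois elements.} Choose nonzero classes $b\in\Sel(W)$ and $b^*\in\Sel^\perp(W)$. Their cup product is locally trivial, so it vanishes in $H^2(G_{K,S},E(1))$. After scaling, we may take integral cocycles and an integral cochain $f$ with $b\cup b^*=df$. If $\epsilon(\gamma)=1$ and $\gamma-1$ is invertible on $W$, put
\[\varphi(\gamma)=\langle(\gamma-1)^{-1}b(\gamma),b^*(\gamma)\rangle-f(\gamma).\]
By Lemma \ref{image}(1) there is $\gamma_1\in G_{K(\zeta_{l^\infty})}$ none of whose $G_{F^+}$-conjugates has the eigenvalue $1$ on any $\ad\rho\otimes\psi_{g'}$ with $g'\ne1$. Take $x,x'\in G_1=\ker(\rho\oplus\sigma\oplus\epsilon)$ and put $\gamma_2=[x,x']\gamma_1$. Then
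\[\varphi(\gamma_1)-\varphi(\gamma_2)=\pm\big(\langle b(x),b^*(x')\rangle-\langle b(x'),b^*(x)\rangle\big).\]
Given units $u_s$, we claim that $x,x'$ can be chosen with
\begin{equation}\label{nonzero}
\sum_{s\in\{1,c,g,gc\}}u_s\big(\varphi(\gamma_1^s)-\varphi(\gamma_2^s)\big)\ne0.
\end{equation}
Here conjugation is by fixed lifts of the elements $s$.

The sum is bilinear in the values at $x,x'$ of the eight classes $b^s,b^{*s}$. Since $g^2\ne1$, the only one of these other than $b$ whose coefficient module has the same $\mathbb S$-character as $W$ is $b^{*c}$. As $\dim\Sel(W)\ge2$, we may choose $b$ independent of it. By \eqref{span} we can then test the bilinear form on a first argument whose only nonzero coordinate is that of $b$. This proves the claim.

\emph{Step 2: characters.} For each $k$ choose two new places $\mathfrak q_{1,k},\mathfrak q_{2,k}$ of $K$. We take them of degree one, of distinct residue characteristics, and with norms congruent to $1$ modulo $l^{2k}$. We require their Frobenius elements to tend to $\gamma_1,\gamma_2$. We also require them to agree on $H^1(G_{K,S},\mu_{l^k})$, which is possible because $\gamma_2\gamma_1^{-1}$ is a commutator in $G_{K(\zeta_{l^\infty})}$.

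Poitou--Tate duality gives a character $\xi_k:G_K\to\Z/l^k$ which is trivial above $S$, is ramified only at these two places, and takes the values $1$ and $-1$ on their tame generators. Twisting $\chi$ in the direction $(1-c)\xi_k$ twists $\psi_g$ in the direction $\xi=(g-1)(1-c)\xi_k$.

Form the Selmer complex of the corresponding twist of a lattice in $W$ over $\cO[\Z/l^k]$. Use the old local conditions above $S$ and no condition at the conjugates of the new places. These complexes are perfect, with minimal models of bounded rank. Along a subsequence they converge to a perfect complex $C$ over $\cO[[X]]$.

The cohomology of the untwisted lattice at the new places is killed by a fixed power of $l$, by the choice of $\gamma_1$. So the fibre of $C[1/l]$ at $X=0$ has $H^1=\Sel(W)$, $H^2=\Sel^\perp(W)^\vee$ and no other cohomology.

\emph{Step 3: the generic rank drops.} Suppose that $H^1(C)$ has generic rank $\dim\Sel(W)$. After scaling $b$ and $f$, the class $b$ then lifts modulo $X^2$. Thus for each $r$ and large $k$ there is a cochain $b'$ modulo $l^r$ with $db'=-\xi\cup b$, satisfying the local conditions above $S$.

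The cochain $z=b'\cup b^*-\xi\cup f$ is a $2$-cocycle, and its invariants above $S$ vanish. At a new place, with Frobenius $\phi$ and tame generator $\tau$, we have $(\phi-1)b'(\tau)=\xi(\tau)b(\phi)$. Up to a sign common to all places, the invariant there is
\[z(\tau,\phi)-z(\phi,\tau)=\xi(\tau)\varphi(\phi),\]
after clearing a fixed denominator. The invariants sum to zero. Letting $r$ and $k$ grow contradicts \eqref{nonzero}, where the units $u_s$ are the signs in $(g-1)(1-c)$ times the cyclotomic factors arising from conjugation of tame generators.

Apply Step 2 to every summand with $g'\ne1$. For a root of unity $\zeta$ of large $l$-power order, all the limiting complexes have their generic ranks at $X=\zeta-1$. Nonzero minors remain nonzero under approximation. So for large $k$, replacing $\chi$ by $\chi\zeta^{(1-c)\xi_k}$ has the required effect. Properties (1)--(3) are unchanged, and we enlarge $S$ accordingly.
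\end{proof}

From now on $\chi$ is fixed as in Proposition \ref{twist}.

\subsection{Taylor--Wiles primes}

No open subgroup has invariants on $\ad R(1)$, by the Jacquet--Shalika bound. Let $b\in H^1(G_{F,S},\mathfrak m(1))$ be nonzero. By \eqref{span} and Lemma \ref{image}(2), there is $\gamma\in G^\circ$, with $R(\gamma)$ regular semisimple, such that some eigenprojector of $R(\gamma)$ pairs nontrivially with $b(G_1)$. After multiplying $\gamma$ by an element of $G_1$, we get $b(\gamma)\notin(\gamma-1)\mathfrak m$. So we can choose a nonempty finite set $Q$ of such elements which detects every nonzero class.

For each $k$ choose a set $Q_k$ of split places, indexed by $Q$. Their norms are congruent to $1$ modulo $l^{2k}$, and their Frobenius elements tend to the elements of $Q$. Put $d_Q=N\cdot\#Q$, and fix a nonprincipal ultrafilter $\mathfrak F$ on the indices $k$.

Fix a finite Galois extension of $F^+$, containing $F$ and unramified outside $S$, over which $R$ has pro-$l$ image. Let $\mathcal G_k$ be the Galois group over $F^+$ of its maximal pro-$l$ extension unramified outside $S\cup Q_k$. These groups have boundedly many generators. Their quotients by the successive Frattini subgroups of the pro-$l$ part stabilize along $\mathfrak F$. The inverse limit $\mathcal G_\infty$ of the stable quotients receives the decomposition groups at $S$ and at infinity. Let $\mathcal G_{\infty,F}$ be its index two subgroup corresponding to $F$.

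Put $g^\dagger=\epsilon^{1-N}(g)\,cg^{-1}c$ in the group algebra. Suppose we are given a basis in which $R(g^\dagger)={}^tR(g)$. Then $\ad R$ extends to $G_{F^+}$, with $c$ acting by $x\mapsto-{}^tx$.

\begin{lem}\label{selmer}
The classes in $H^1(\mathcal G_\infty,\ad R)$ which vanish at $v$ and lie in $H^1(G_w,\mathfrak p_w)$ for all $w\mid l$ form a space of dimension at most
\[d_Q-h^0(G_v,\ad R)+O(m).\]
\end{lem}

\begin{proof}
Apply the Greenberg--Wiles formula to a lattice modulo $l^r$, with $k\gg r$, divide lengths by that of $\cO/l^r$, and let $r$ grow. The local terms $\dim\mathcal L_u-h^0(G_u,\ad R)$, where $\mathcal L_u$ is the local condition, are as follows.
\begin{itemize}
\item Each place of $Q_k$ contributes $N$.
\item The place $v$ contributes $-h^0(G_v,\ad R)$.
\item The places above $l$ contribute $[F^+:\Q]N^2/2+O(m)$.
\item The infinite places contribute at most $-[F^+:\Q]N(N-1)/2$.
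\item The other places contribute $O(m)$, by \eqref{local}.
\end{itemize}
The dual Selmer term is the dimension of a subspace of $H^1(G_{F^+,S},\ad R(1))$. Its $\mathfrak m$-part vanishes by the choice of $Q$. On $\mathfrak u$, the zero condition at $v$ is the unramified condition, by Lemma \ref{image}(3). So the $\mathfrak u$-part has dimension $O(m)$ by Proposition \ref{twist}.
\end{proof}

\section{The patched Hecke algebra}

\subsection{Patched cohomology}\label{patch}

We need a construction which applies to both classical and overconvergent cohomology. Regard $X$ as an adic space over $E$. Fix the following data: a level at $S$; an open set $\mathcal U$ and a closed support $\mathcal Z$, both defined through the Hodge--Tate period map; and a sheaf $\cV$ on $\mathcal U$. The sheaf is an automorphic vector bundle or one of the Banach sheaves of \cite[\S6]{BP}, and $\cV^+$ is its lattice. It has coefficients in a ring $A$, which is $\cO$ or the ring $\cO[[X_1,\dots,X_e]]$ of a small open polydisc of weights. These data are preserved by Hecke correspondences away from $l$.

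For a tame level $U$ and a finite local system $\mathbb M$, put
\[H^i(U,\mathbb M)=\varinjlim H^i_{\mathcal Z}(\mathcal U_{U,\mathrm{ket}},\mathbb M\otimes\cV^+).\]
The cohomology is Kummer \'etale and the limit is over cone decompositions. Its transition maps are almost isomorphisms, by primitive comparison. Define $H^i_c$ in the same way, extending by zero from the complement of $\partial$.

Let $U_0(Q_k)$ be Iwahori level at $Q_k$, with its usual quotient $(\Z/l^k)^{d_Q}$. Let $\LL$ be a finite free $\cO$-module with a unipotent action of $\Z_l^{d_Q}$. Then $\LL/l^r$ is a local system at level $U_0(Q_k)$ for $k\gg r$. Let $\mathcal P_a$ be the $G_E$-module of integral polynomials of degree at most $a$ in $\log\epsilon$. Define
\[\cH^i(\LL)=\varinjlim_a\Big(\varprojlim_r\prod_{\mathfrak F}H^i\big(U_0(Q_k),\LL\otimes\mathcal P_a\otimes A/\mathfrak m_A^r\big)\Big)[1/l],\]
where $\prod_{\mathfrak F}$ is the ultraproduct. Define $\cH^i_c(\LL)$ likewise. The inverse limit is exact here, because ultraproducts are countably saturated. So these are cohomological functors of $\LL[1/l]$, which is a finite length module over the completion
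\[P\simeq E[[x_1,\dots,x_{d_Q}]]\]
of $\cO[[\Z_l^{d_Q}]][1/l]$ at its augmentation ideal. Let $\fa$ be the maximal ideal of $P$. Any sequence of integral Hecke operators away from $l$ and $Q_k$ acts on these functors.

We now compare with ordinary coherent cohomology, in two steps.

First, modulo $l^r$ and for $k\gg r$, the norms of the places in $Q_k$ are $1$. Also, the sum of the values of a coroot on the multiplicative group of the residue field kills $\LL/l^r$. The Iwahori--Hecke relations therefore become those of the group $(\Z^N\rtimes S_N)^Q$. Its lattice acts on $\cH^i(\LL)$, and a permutation $w$ maps $\cH^i(\LL)$ to $\cH^i(w\LL)$.

By restriction and corestriction, the $S_N^Q$-invariants in $\cH^i(\cO)$ form the module $\cH^i_{\rm sph}$ defined with hyperspecial level at $Q_k$. Let $\mathsf d\in E[\Z^{d_Q}]$ be the product of the discriminants at the places of $Q_k$. Galois descent gives
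\begin{equation}\label{descent}
\cH^i(\cO)[1/\mathsf d]=E[\Z^{d_Q}]\otimes_{E[\Z^{d_Q}]^{S_N^Q}}\cH^i_{\rm sph}[1/\mathsf d].
\end{equation}
We invert $\mathsf d$ from now on.

Second, over the discretely valued field $E$, the derived pushforward of the completed structure sheaf from the pro-Kummer \'etale site has cohomology $\cO_X$ in degree $0$ and $\cO_X\log\epsilon$ in degree $1$. Extension by zero replaces $\cO_X$ by $\cO_X(-\partial)$; see \cite{DLLZ,LLZ}. The limit over $a$ removes the class $\log\epsilon$. So at a fixed level, and without the ultraproduct, our construction gives the coherent cohomology of $\cV$, respectively $\cV(-\partial)$.

A map of derived $l$-complete complexes which becomes an isomorphism on inverting $l$ has cone killed by a power of $l$. Consequently Riesz decompositions for compact operators pass to the ultrapower. The finite summand is unchanged, since the rings $A/\mathfrak m_A^r$ are finite. Thus $\cH^i_{\rm sph}$ is coherent cohomology in the classical case, and has the same bounded slope parts as coherent cohomology in general.

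Slope decompositions extend to all $\LL$ by d\'evissage. Induction on the length of $\LL[1/l]$, together with \eqref{descent}, gives the following lemma.

\begin{lem}\label{devissage}
Consider a map of cohomology theories induced by a change of $\mathcal U$ or $\mathcal Z$, by pullback or trace in the level at $l$, or by a morphism or extension of coefficient sheaves compatible with tame Hecke correspondences. It induces a map of patched functors. On a fixed slope part, each of the following properties passes from coherent cohomology to every $\LL$: vanishing in a range of degrees; being an isomorphism in all degrees; being injective in a degree below which both sides vanish; being surjective in a degree above which both sides vanish.
\end{lem}

\subsection{Galois determinants}

In the rest of this section $\mathcal U=\mathcal Z=X$ and $\cV=\cV_\kappa$.

Let $U_1\subset U_0$ be tame levels, with $U_1$ normal and $U_0/U_1$ abelian. Let $\TT$ be a commutative algebra of Hecke operators of level $U_1$ away from $l$, containing $U_0/U_1$ and the spherical operators. Let $\widehat\TT$ be its completion for the action on holomorphic cusp forms of all large scalar weights and all levels at $l$.

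\begin{prop}\label{cong}
Let $\mathbb M$ be a finite module for $U_0/U_1\times G_E$, and let the level at $l$ be small. Up to kernels and cokernels killed by $l$, the action of $\TT$ on $H^i_c(U_0,\mathbb M)$ extends to $\widehat\TT$. The ring $\widehat\TT$ carries an $N$-dimensional determinant of $G_F$ with two properties. At split places not above $l$, it is compatible with the elements of the Bernstein centre lying in $\TT$. With respect to $\dagger$, it satisfies all trace identities of $N\times N$ matrices with transposition.
\end{prop}

\begin{proof}
This is Scholze's construction \cite[\S\S IV.2--IV.3]{Sch}. At infinite level at $l$, the minimal compactification is covered by affinoid perfectoids pulled back from the flag variety. The extension by zero of $\cO^+/l^r$ is almost acyclic on them and on their intersections. Its sections there are approximated by cusp forms divided by powers of Pl\"ucker coordinates, and these coordinates commute with all Hecke operators away from $l$.

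The bundle $\cV_\kappa^+$ also comes from the flag variety, so it is a summand of a trivial bundle on each of these open sets. Hence $\widehat\TT$ acts on the terms of its \v Cech complex, commuting with $G_E$, with $U_0/U_1$ and with a small level group at $l$. Taking group cohomology proves the first assertion.

The holomorphic cusp forms in question have regular infinitesimal character. Their Galois representations exist and satisfy local-global compatibility by \cite{Mok,Ca}. They carry symmetric pairings for $\dagger$ by \cite{BC}. Their determinants glue over $\widehat\TT$ by \cite{Ch}.
\end{proof}

\begin{rem}\label{ss}
This proposition holds for unitary groups of any rank and uses nothing from Sections 2 and 3. Apply it to a descent of $\Pi$, after a quadratic base change split at $y$ which makes $y$ split over the totally real subfield. It gives the compatibility up to semisimplification used above.
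\end{rem}

Order the eigenvalues of $R(\gamma)$ for each $\gamma\in Q$. This defines a character $\alpha$ of $\Z^{d_Q}$. Let $\mathcal M^i(\LL)$ be the generalized $(\Pi^1,\alpha)$-eigenspace in $\cH^i_c(\LL)$, in the limit over levels at $S$. By Proposition \ref{coh} and \eqref{descent}, it is a $G_S$-module of finite length, all of whose constituents are $\Pi^1_S$. It follows that:
\begin{equation}\label{faithful}
\begin{minipage}{0.85\textwidth}
a $G_S$-endomorphism of $\mathcal M^i(\LL)$ vanishes if it vanishes after applying an exact functor which does not kill $\Pi^1_S$.
\end{minipage}
\end{equation}

\begin{prop}\label{B}
There are a quotient $B=P/I$, an involution $\vartheta$ of $P$ preserving $I$, and a continuous determinant $\mathbf D:\mathcal G_{\infty,F}\to B$ deforming that of $R$, such that:
\begin{enumerate}
\item $I$ is generated by $l_0$ elements, and $\vartheta$ acts trivially on $I/\fa I$.
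\item $\vartheta\circ\mathbf D=\mathbf D\otimes\eta$.
\item The values of $\mathbf D$ generate $B$ topologically, and $\mathbf D$ has the two properties in Proposition \ref{cong}.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M^i=\mathrm{Wh}\circ\mathcal M^i$. These functors vanish for $i>i_0$, so $M^{i_0}$ is right exact. It is therefore tensor product with $M=\varprojlim_jM^{i_0}(P/\fa^j)$. Since $M^{i_0}(E)$ is a line, $M\simeq P/I$ for some ideal $I$. The long exact sequences for $\fa/\fa^j\subset P/\fa^j$ give a natural surjection
\begin{equation}\label{tor}
M^{i_0-1}(E)\twoheadrightarrow\mathrm{Tor}_1^P(M,E)=I/\fa I\otimes M^{i_0}(E).
\end{equation}

Multiplication by $\omega$ replaces the eigenvalues attached to $\gamma\in Q$ by their multiples by $\eta(\gamma)$. Since $R\simeq R\otimes\eta$, a permutation $\vartheta\in S_N^Q$ with $\vartheta^2=1$ restores $\alpha$. The composite $\vartheta\omega$ acts semilinearly on $M$ and compatibly on \eqref{tor}. Under \eqref{descent} it acts on $M^i(E)$ as $\omega$. Proposition \ref{coh} now gives (1).

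Every spherical Hecke operator acts on the cyclic module $M$ through $B$. Some power of $\mathsf d$ lies in the two-sided ideal generated by $\sum_{w\in S_N^Q}w$. So, at a fixed level at $S$ and before localization, a power of $\mathsf d$ has finite rank on the patched cohomology. Our eigenspaces are thus summands cut out by operators with bounded denominators. In particular they have lattices stable under all sequences of integral Hecke operators.

Proposition \ref{cong} makes the ultraproduct of the pseudodeformation rings of $\bar R$ for the groups $\mathcal G_{k,F}$ act on such lattices. On each finite quotient of a lattice it acts modulo a power of its maximal ideal, hence through the pseudodeformation ring for $\mathcal G_{\infty,F}$. This defines $\mathbf D$. Statement (2) is the effect of $\omega$ on the spherical operators.

Let $\phi$ and $\tau$ be the limiting Frobenius element and tame generator at a place of $Q$. Compatibility with the Bernstein centre says that $\phi^j\tau$ has trace $\sum_iX_i^j\langle\tau\rangle_i$, and $\phi^j$ has trace $\sum_iX_i^j$. Here the $X_i$ generate $\Z^N$ and the $\langle\tau\rangle_i$ are the diamond operators. The $X_i$ are distinct modulo $\fa$. By Hensel's lemma and Vandermonde's determinant, the diamond operators lie in the closed subalgebra generated by traces. This proves (3).
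\end{proof}

\subsection{The relation at $v$}

Let $\mathcal E$ be the Cayley--Hamilton algebra of $\mathbf D$, which is finite over $B$ \cite{WE}. Fix a geometric Frobenius lift $\phi$ at $v$. Each eigenvalue $\beta$ of $R(\phi)$ has multiplicity $m$ and determines an idempotent $e_\beta\in B[\phi]\subset\mathcal E$. By Lemma \ref{image}(3), $e_\beta\mathcal Ee_\beta$ acts absolutely irreducibly on the $\beta$-eigenspace of $R$. It is therefore isomorphic to $M_m(B)$ \cite[Theorem 2.22]{Ch}. Write
\[e_\beta\phi=\beta(1+t_\beta),\qquad t_\beta\in M_m(\fa B).\]

\begin{prop}\label{hessian}
Suppose that $\beta$ and $\beta'=\beta/q_v$ are both eigenvalues of $R(\phi)$. Then the quadratic form
\[\tr(dt_\beta^2)-\tr(dt_{\beta'}^2)-\tr(dt_{-\beta}^2)+\tr(dt_{-\beta'}^2)\]
vanishes on the Zariski tangent space of $B$.
\end{prop}

\begin{proof}
The generic representation $\Pi^1_v$ is induced from a product $\delta$ of twisted Steinberg representations. Their segments are the maximal $q_v$-strings of eigenvalues, each occurring $m$ times. Consider the part of its Jacquet module which has the cuspidal support of $\delta$, factor by factor. By the geometric lemma it is nonzero and all its constituents are $\delta$. Indeed, the top element of a segment occurs only once in the first factor, so exactly one whole copy of that segment contributes to it; now use induction.

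Apply this exact functor to $\mathcal M^{i_0}(P/\fa^j)$ and take Iwahori invariants. The finite Hecke algebra of the Levi subgroup is semisimple, so it acts by the sign character. The Bernstein relations then force consecutive lattice generators in each Steinberg block to have ratio exactly $q_v$.

The characteristic polynomial of $\phi$ has these generators as its roots. Comparing its Hensel factors at $\beta$ and $\beta'$, and using \eqref{faithful}, we obtain $\tr t_\beta^2=\tr t_{\beta'}^2$ in $B$.

Lift the two matrices to $\tilde t_\beta,\tilde t_{\beta'}\in M_m(\fa)$. Then $u=\tr\tilde t_\beta^2-\tr\tilde t_{\beta'}^2$ lies in $I$. By Proposition \ref{B}(1), $u-\vartheta u\in\fa I$. The quadratic part of an element of $\fa I$ vanishes on the tangent space of $P/I$. Finally, by Proposition \ref{B}(2), $\vartheta t_\beta$ and $\vartheta t_{\beta'}$ are conjugate to $t_{-\beta}$ and $t_{-\beta'}$.
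\end{proof}

\section{Ordinarity at $l$}

\begin{prop}\label{ord}
Let $R'$ be the semisimple representation attached to a geometric point of $\Spec B$. For each $w\mid l$, the restriction $R'|_{G_w}$ preserves a flag with graded pieces of dimension $n$. On inertia, their determinants are those of the graded pieces of the standard flag of $R$.
\end{prop}

\subsection{Higher Coleman theory}

Let $T\subset\prod_{w\mid l}GL_N(F_w)$ be the diagonal torus, the product being over places of $F^+$. Let $T^+$ be its dominant monoid, $Z$ the centre of the Levi subgroup with blocks of size $n$, and $\varrho$ the half sum of the positive roots.

The \emph{$\nu$-slope} of an exponent $\delta$ of a normalized Jacquet module is the function
\[t\mapsto\mathrm{val}\,\delta(t)-\langle\nu+\varrho,t\rangle\qquad(t\in T^+).\]
Signs are chosen so that, for dominant $\nu$, this is the valuation of the usual integral operator $U_t$ in weight $\nu$. Among the Weyl conjugates of $\nu+\varrho$, the dominant one minimizes the pairing.

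We use the following results of \cite[\S\S5.5--5.12, 6.4--6.8]{BP}. They concern finite slope parts, and a subscript $c$ denotes cuspidal cohomology. The letter $x$ runs over Kostant representatives, of length $\ell(x)$.
\begin{enumerate}
\item[(C1)] The finite slope part of $H^*(X,\cV_\kappa)$ is its Jacquet module. It is the abutment of a spectral sequence with $E_1^{p,q}=\bigoplus_{\ell(x)=p}H_x^{p+q}(\kappa)$, where the $H_x$ are cohomologies with supports. The same holds for cuspidal cohomology.
\item[(C2)] There are locally analytic theories $H_{x,\rm an}(\nu)$. They vary over weight space in complexes whose bounded slope parts are perfect. The theories $H_x$ and $H_{x,\rm an}$ vanish below degree $\ell(x)$, and their cuspidal versions vanish above degree $\ell(x)$.
\item[(C3)] There is a map $H_x(\kappa)\to H_{x,\rm an}(\nu_x)$, and a compatible cuspidal map, where $\nu_x+\varrho$ is an ordering of the infinitesimal character. By the BGG resolution and (C2), the first map is injective in degree $\ell(x)$.
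\item[(C4)] For a fixed slope and a sufficiently regular dominant weight $z$, the theory $H_{x,\rm an}(z)$ is the classical cohomology of an automorphic bundle $\cV_{\kappa(z)}$. The same holds for cuspidal cohomology.
\end{enumerate}
The maps in these statements, and the operators $U_t$, are defined by the operations listed in Lemma \ref{devissage}. So they have patched versions.

We also use three results in regular weight. Let $V_z$ be the local system of weight $z$.
\begin{enumerate}
\item[(B1)] The Hodge--Tate decomposition embeds $H^{\ell(x)}(X,\cV_{\kappa(z)})$ in $H^d(V_z)\otimes\mathbb C_l$. It is induced by a map $\widehat\cV_{\kappa(z)}\to V_z\otimes\widehat\cO[d-\ell(x)]$, pulled back from an extension of equivariant bundles on the flag variety. This is Faltings' dual BGG decomposition, in the form given by Kostant's theorem and the computation of the geometric Sen operator in \cite{RC}. It too has a patched version, compatible with extension by zero.
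\item[(B2)] There is a spherical Hecke operator $\mathsf T$ at an auxiliary split prime, nonzero on $\Pi^1$, with the following property. At every neat level which is hyperspecial at that prime, it kills Betti cohomology below degree $d$ and compactly supported cohomology above degree $d$. This is \cite[\S2]{AHTW} for constant torsion coefficients. After replacing $\mathsf T$ by a fixed power, Hochschild--Serre and duality extend it to all the integral and torsion local systems used here.
\item[(B3)] Suppose that an eigenclass in the interior cohomology of $V_z$ has slope zero on $Z$. Then its Galois representation has flags of type $(n,\dots,n)$ above $l$, with increasing Hodge--Tate weights. The determinants of their graded pieces on inertia are given by $z|_Z$, up to a fixed algebraic character. This follows from \cite{Mok,Ca2} and weak admissibility; compare \cite[\S3.1]{CN}. Our levels contain the maximal compact subgroup of $T$, so no character of finite order intervenes.
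\end{enumerate}

\subsection{Proof of Proposition \ref{ord}}

\emph{Step 1: equations for the ordinary locus.} Choose a finitely generated profinite group, a free product of the groups $G_w$ for $w\mid l$ with a free group, which surjects onto each $\mathcal G_{k,F}$ compatibly with the local groups and with $\bar R$. Let $\mathcal R$ be its pseudodeformation ring. Let $\Lambda$ be the Iwasawa algebra of the maximal compact subgroup of $Z$.

In $\Spec(\mathcal R\widehat\otimes\Lambda)[1/l]$, consider the points whose semisimple representation has flags with the determinants prescribed in (B3). This set is closed. Indeed, the existence of flags is a closed invariant condition on the scheme of representations of the Cayley--Hamilton algebra, and closed orbits correspond to semisimple representations \cite{WE}. Let $J\subset\mathcal R\widehat\otimes\Lambda$ be the ideal of this set.

Let $\nu_0+\varrho$ be the dominant ordering of the infinitesimal character of $\Pi^1$. The determinants prescribed by $\nu_0$ are those of the standard flag. We must show that $h(\nu_0)$ vanishes in $B$ for every $h\in J$.

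Let $\TT_k$ be the algebra of spherical Hecke operators outside $S\cup Q_k$. View $h$ in $\widehat\TT_k\widehat\otimes\Lambda$, extending it by zero away from $\bar R$. Choose approximations $h_k\in\TT_k\otimes\Lambda$ to it, increasingly close as $k$ grows. The sequence $(h_k)$ acts on all our patched groups, and at $\nu_0$ it induces $h(\nu_0)$ on $B$.

Enumerate the dominant weights. By (B3) we can also require the following for the first $k$ weights $z$: modulo $l^k\TT_k$, the operator $h_k(z)$ kills the $Z$-ordinary interior cohomology of $V_z$ at level $U_1(Q_k)$. Here $U_1(Q_k)$ is the kernel of $U_0(Q_k)\to(\Z/l^k)^{d_Q}$.

\emph{Step 2: Betti cohomology.} From now on we invert $\mathsf T$. We claim that $(h_k(z))$ kills the image of compactly supported cohomology in the $Z$-ordinary part of patched Betti cohomology of degree $d$.

Write $\LL/l^r$ as a quotient of a free $\cO[(\Z/l^k)^{d_Q}]$-module. By (B2), $\mathsf T$ times any compactly supported class lifts to integral cohomology at level $U_1(Q_k)$. Also by (B2), $\mathsf T$ kills the torsion in the usual $H^d$ at that level. The choice of $h_k$ now shows that $\mathsf T^2h_k(z)$ kills the image modulo $l^r$ for large $k$. This proves the claim.

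\emph{Step 3: the choice of exponent.} Each $\Pi^1_w$ is irreducibly induced, in any order, from the representations $(\pi_K\otimes\mu\chi)_{w_i}$. The valuations of their central characters are determined by their infinity types. Hence the Jacquet module of $\Pi^1_l$ has an exponent $\delta$ whose $\nu_0$-slope vanishes on $Z$. By \eqref{faithful}, it suffices to work on the $\delta$-part.

Fix $x$, put $p=\ell(x)$, and let $\lambda$ be the $\nu_x$-slope of $\delta$. Then $\lambda\le0$ on $Z\cap T^+$. If equality holds throughout, then $\nu_x|_Z=\nu_0|_Z$. Let $A$ be the ring of a small polydisc about $\nu_x$, and take the slope $\lambda$ parts of all groups.

By (C2), $H^p_{x,\rm an}(A)$ is torsion-free, and $H^p_{x,{\rm an},c}(A)$ surjects onto $H^p_{x,{\rm an},c}(\nu_x)$. Sufficiently regular dominant weights $z$ are Zariski dense in the polydisc. By (C4), (B1) and d\'evissage as in Lemma \ref{devissage}, we obtain for every $\LL$ maps
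\[\cH^p_{x,{\rm an},c}(A)\twoheadrightarrow\cH^p_{x,{\rm an},c}(\nu_x),\qquad
\cH^p_{x,\rm an}(A)\hookrightarrow\prod_z\cH^d(V_z\otimes\mathbb C_l).\]
The last groups are patched from Betti cohomology with $\cO_{\mathbb C_l}$-coefficients. The lower degree groups vanish by (B2), as the d\'evissage requires.

Suppose that $\cH^p_{x,\rm an}(A)\ne0$. Integrality of the $U_t$ on Betti cohomology gives $\lambda\ge0$. So $\lambda$ vanishes on $Z$, we have $\nu_x|_Z=\nu_0|_Z$, and the second map lands in the $Z$-ordinary parts. It takes cuspidal classes to compactly supported ones. By Step 2, $(h_k)$ kills the image of $\cH^p_{x,{\rm an},c}(A)$ in $\cH^p_{x,\rm an}(A)$.

The first map and (C3) now show that $(h_k(\nu_0))$ kills the image of
\begin{equation}\label{interior}
\cH^p_{x,c}(\kappa)\longrightarrow\cH^p_x(\kappa).
\end{equation}
If instead $\cH^p_{x,\rm an}(A)=0$, the same two maps show that this image is zero.

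\emph{Step 4: classical cohomology.} In the patched spectral sequences of (C1), the cuspidal $E_1^{p,q}$ vanishes for $q>0$ and the other one vanishes for $q<0$. So the map $\cH^p_c\to\cH^p$ on abutments factors through the map on $E_\infty^{p,0}$. That map is induced by the maps \eqref{interior}, and its image is therefore killed by $(h_k(\nu_0))$.

On the $\Pi^1$-part, $\cH^p_c\to\cH^p$ is an isomorphism, by Proposition \ref{coh} and d\'evissage. Taking $p=i_0$ gives $h(\nu_0)=0$ in $B$.\qed

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Call a pair $(\beta,\beta/q_v)$ of eigenvalues of $R(\phi)$ a \emph{link}. By \eqref{local}, the monodromy operator between the two eigenspaces is either invertible or zero. In the second case we call the link \emph{broken}. Suppose that $WD(\rho|_{G_v})$ is not generic. Then some link $(\beta,\beta')$ is broken, and so is $(-\beta,-\beta')$. We derive a contradiction for large $m$.

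\emph{Step 1: a large family of representations.} Let $B_1$ be the quotient of $B$ by a minimal prime. By Proposition \ref{B}(1), $\dim B_1\ge d_Q-l_0$. Consider the affine $B_1$-scheme of representations $r:\mathcal E\to M_N$ with determinant $\mathbf D$ and $r(x^\dagger)={}^tr(x)$.

The orthogonal group $O_N$ acts on this scheme. By \cite{Pr}, its invariants are generated by traces, and its closed orbits consist of semisimple representations. Since $\mathbf D$ satisfies the trace identities of matrices with transposition, the quotient is all of $\Spec B_1$.

Take the closure of the closed orbit in the generic fibre. It contains the closed orbit in the special fibre, so it has a point at which $r\simeq R$. Stabilizers have dimension at most $N$, because the image contains regular elements. Completing at that point and dividing by a minimal prime gives an integral complete local $B$-scheme $\mathcal X$ with
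\begin{equation}\label{dimX}
\dim\mathcal X\ge d_Q+\dim O_N-O(m).
\end{equation}

By Proposition \ref{ord}, the scheme of $G_w$-stable flags with the prescribed inertial determinants is proper and surjective over $\mathcal X$. By Lemma \ref{chi}(3), its closed fibre is the standard flag alone. That fibre is reduced, since $H^0(G_w,\ad R/\mathfrak p_w)=0$. So the map is a surjective closed immersion, and hence an isomorphism. Thus the standard flag deforms over $\mathcal X$.

By Proposition \ref{B}(3), tangent vectors to $\mathcal X$ inject into the cocycles of $\mathcal G_\infty$ in $\ad R$ which vanish at $c$. Their classes satisfy the conditions at $l$ in Lemma \ref{selmer}. The coboundaries among them have dimension at most $\dim O_N$.

\emph{Step 2: coordinates at $v$.} The unbroken links divide the eigenvalues into strings. Let $a\le2n$ be the number of strings. Over $\mathcal X$, monodromy identifies the generalized Frobenius eigenspaces within a string.

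Choose bases. The local representation is then given by one matrix $t_s\in M_m$ for each string $s$, and one matrix $N_e\in M_m$ for each broken link $e:s\to s'$. They vanish at the closed point and satisfy
\begin{equation}\label{commute}
N_et_s=t_{s'}N_e.
\end{equation}
We have $h^0(G_v,\ad R)=am^2$.

Let $\mathcal Y$ be a reduced irreducible component of the locus where all the $N_e$ vanish, and let $t:\mathcal Y\to M_m^a$ be given by the $t_s$. A tangent vector in the kernel of $dt$ gives the trivial deformation at $v$. By Lemma \ref{selmer},
\begin{equation}\label{kernel}
\dim\ker dt\le d_Q+\dim O_N-am^2+O(m).
\end{equation}

\emph{Step 3: $\mathcal Y$ has codimension $O(m)$.} At the generic point of $\mathcal Y$, let $z_s$ be the dimension of the centralizer of $t_s$, and put $z=\sum_sz_s$. Let $j_e$ be the dimension of the space of solutions $N_e$ of \eqref{commute} at that point. In the local ring of $\mathcal X$ there, all entries of $N_e$ are linear combinations of $j_e$ of them. By Krull's theorem, $\mathrm{codim}\,\mathcal Y\le\sum_ej_e$.

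The dimension of the space of intertwiners between two matrices is the scalar product of their dual Jordan partitions, summed over eigenvalues. Hence $j_e\le\sqrt{z_sz_{s'}}$. The strings and broken links form a disjoint union of paths with at most $2n$ vertices. So
\[\sum_ej_e\le\theta z,\qquad\theta=\cos\frac{\pi}{2n+1}<1.\]
With \eqref{dimX} this gives
\begin{equation}\label{lower}
\dim\mathcal Y\ge d_Q+\dim O_N-\theta z-O(m).
\end{equation}

There are finitely many conjugacy classes with a given characteristic polynomial. So the matrices whose centralizer has dimension at least $z_s$ form a closed set of codimension at least $z_s-m$. By \eqref{kernel} and the fibre dimension inequality,
\[\dim\mathcal Y\le d_Q+\dim O_N-z+O(m).\]
Therefore $z=O(m)$.

\emph{Step 4: conclusion.} The tangent space of $\mathcal Y$ has dimension at least $\dim\mathcal Y$. By \eqref{kernel} and \eqref{lower}, the image of $dt$ has codimension $O(m)$ in $M_m^a$.

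The eigenvalues $\beta,\beta',-\beta,-\beta'$ lie in four different strings. So the quadratic form in Proposition \ref{hessian} has rank $4m^2$ on $M_m^a$. It vanishes on the image of $dt$, because $\mathcal Y$ is a $B$-scheme. That image therefore has codimension at least $2m^2$. This is a contradiction for large $m$.

Thus the Galois side is generic at $v$, and hence at $y$. Together with compatibility up to semisimplification, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{low}]
Suppose that $\mathcal L(\Pi_y)$ has zero monodromy. Since it is generic, no Weil--Deligne representation with the same semisimplification has nonzero monodromy.

Otherwise, since $\Pi_y$ is unitary and generic, it is $\mathrm{St}_2(\chi_1)$, $\mathrm{St}_3(\chi_1)$ or $\mathrm{St}_2(\chi_1)\times\chi_2$ with the $\chi_i$ unitary. In each case the Frobenius eigenvalues have distinct absolute values, and Theorem \ref{main} applies.
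\end{proof}

\begin{rem}\label{limit}
The essential use of separatedness is Lemma \ref{image}(3). If two constituents of $R_l(\Pi)$ shared a Frobenius eigenvalue at $y$, then $H^0(G_v,\mathfrak u)$ would have dimension of order $m^2$. Taylor--Wiles primes do not control these directions, and the error term in \eqref{kernel} would be too large.
\end{rem}

\begin{thebibliography}{AHTW}
\bibitem[AHTW]{AHTW} L. A'Campo, B. Hevesi, J. Thorne and D. Whitmore, \emph{Local-global compatibility of automorphic Galois representations over CM fields at $p$}, arXiv:2607.11763.
\bibitem[AN]{AN} P. Allen and J. Newton, \emph{Monodromy of some rank two Galois representations over CM fields}, arXiv:1901.05490.
\bibitem[BC]{BC} J. Bella\"iche and G. Chenevier, \emph{The sign of Galois representations attached to automorphic forms for unitary groups}, Compos. Math. 147 (2011).
\bibitem[BP]{BP} G. Boxer and V. Pilloni, \emph{Higher Coleman theory}, arXiv:2110.10251.
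\bibitem[CG]{CG} F. Calegari and D. Geraghty, \emph{Modularity lifting beyond the Taylor--Wiles method}, Invent. Math. 211 (2018).
\bibitem[Ca1]{Ca} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012).
\bibitem[Ca2]{Ca2} A. Caraiani, \emph{Monodromy and local-global compatibility for $l=p$}, Algebra Number Theory 8 (2014).
\bibitem[CN]{CN} A. Caraiani and J. Newton, \emph{On the modularity of elliptic curves over imaginary quadratic fields}, arXiv:2301.10509.
\bibitem[Ch]{Ch} G. Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, LMS Lecture Note Ser. 414 (2014).
\bibitem[DLLZ]{DLLZ} H. Diao, K.-W. Lan, R. Liu and X. Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. 36 (2023).
\bibitem[FP]{FP} N. Fakhruddin and V. Pilloni, \emph{Hecke operators and the coherent cohomology of Shimura varieties}, J. Inst. Math. Jussieu 22 (2023).
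\bibitem[GK]{GK} W. Goldring and J.-S. Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. 217 (2019).
\bibitem[Ha]{Ha} M. Harris, \emph{Automorphic forms of $\bar\partial$-cohomology type as coherent cohomology classes}, J. Differential Geom. 32 (1990).
\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).
\bibitem[LLZ]{LLZ} K.-W. Lan, R. Liu and X. Zhu, \emph{De Rham comparison and Poincar\'e duality for rigid varieties}, Peking Math. J. 6 (2023).
\bibitem[Mat]{Mat} K. Matsumoto, \emph{On the potential automorphy and the local-global compatibility for the monodromy operators at $p\ne l$ over CM fields}, arXiv:2312.01551.
\bibitem[MR]{MR} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. 181 (2010).
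\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Stabilisation de la formule des traces tordue}, Progr. Math. 316--317 (2016).
\bibitem[Mok]{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).
\bibitem[Ne]{Ne} J. Newton, \emph{Towards local-global compatibility for Hilbert modular forms of low weight}, Algebra Number Theory 9 (2015).
\bibitem[NT]{NT} J. Newton and J. Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023).
\bibitem[Pan]{Pan} L. Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. 35 (2022).
\bibitem[PS]{PS} V. Pilloni and B. Stroh, \emph{Cohomologie coh\'erente et repr\'esentations galoisiennes}, Ann. Math. Qu\'ebec 40 (2016).
\bibitem[Pr]{Pr} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976).
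\bibitem[RSZ]{RSZ} M. Rapoport, B. Smithling and W. Zhang, \emph{On Shimura varieties for unitary groups}, Pure Appl. Math. Q. 17 (2021).
\bibitem[RC]{RC} J. E. Rodr\'iguez Camargo, \emph{Locally analytic completed cohomology}, arXiv:2209.01057.
\bibitem[Sch]{Sch} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015).
\bibitem[She]{Shel} D. Shelstad, \emph{Tempered endoscopy for real groups III}, Represent. Theory 12 (2008).
\bibitem[Shin]{Shin} S. W. Shin, \emph{Galois representations arising from some compact Shimura varieties}, Ann. of Math. 173 (2011).
\bibitem[Su]{Su} J. Su, \emph{Coherent cohomology of Shimura varieties and automorphic forms}, arXiv:1810.12056.
\bibitem[TY]{TY} R. Taylor and T. Yoshida, \emph{Compatibility of local and global Langlands correspondences}, J. Amer. Math. Soc. 20 (2007).
\bibitem[WE]{WE} C. Wang-Erickson, \emph{Algebraic families of Galois representations and moduli spaces}, Math. Ann. 371 (2018).
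\end{thebibliography}

\end{document}
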